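\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{Determinant sampling subject to a matching constraint\\ via adaptive product bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

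\begin{abstract}
Given a graph with edge weights $w$ and a matrix $L$ indexed by its vertices, we study how to sample a matching $M$ with probability proportional to $w(M)\det L[V(M)]$, and how to estimate the normalizing constant. We give an approximation scheme whose running time is polynomial in the input size and the condition number of $L$. The graph and its weights are arbitrary, and $L$ need not be symmetric. For maximum matchings, which include partition constraints, we allow arbitrary conditioning and pay only for the asymmetry of $L$.

The second result contains both the mixed discriminant and the number of perfect matchings in a general graph. Approximation schemes for these were found in 2026, and we use the one for matchings as a subroutine. In contrast to the work on mixed discriminants, our weights need not be log-concave. The main tool is a Poincar\'e inequality for the product of two Pfaffian weights. We prove it by testing a vector against its zeros in adaptively chosen product bases, an idea of Gupta, He and O'Donnell from quantum state certification.
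\end{abstract}

\tableofcontents

\section{Introduction}

We study determinants subject to a combinatorial constraint. The input is an $n\times n$ matrix $L$ with nonnegative principal minors $\det L[X]$, together with a weighted family of feasible sets $X\subseteq[n]$. We want to estimate the weighted sum of the minors over this family, and to sample a feasible set in proportion to its contribution. If $L$ is the Gram matrix of some vectors, then $\det L[X]$ is the squared volume spanned by the vectors in $X$.

Such sums have been a central obstacle in determinant maximization. Nikolov and Singh \cite{NS16} showed that under a partition constraint, a random solution drawn from their relaxation has a good expected determinant. That expectation is a mixed discriminant, and at the time there was no way to estimate it or to find a solution attaining it. Sun and Vondr\'ak \cite{SV26} avoided the expectation by a transformation based on stable distributions and obtained an $e^{O(d)}$-approximation in dimension $d$, as did Bansal and Xu \cite{BX26} by other means. The obstacle itself was removed by OpenAI \cite{OAI26b} and by Chen and Liu \cite{CL26}, who showed how to count common bases of two matroids. The Chen--Liu algorithm is a fully polynomial randomized approximation scheme (FPRAS) for inner products of log-concave weights, including mixed discriminants. General matroid constraints are now known to admit $e^{O(d)}$-approximations as well \cite{BLSX26,Lad26}, and the algorithm of \cite{Lad26} rests on this FPRAS.

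These results depend on log-concavity, which expresses that elements compete with each other. Two natural extensions make elements \emph{attract} each other, and log-concavity fails for both. The first is a \emph{matching constraint}: elements come in compatible pairs, and $X$ must be the set of vertices covered by a matching. Finding a nonzero term is then the linear matroid parity problem of Lov\'asz \cite{Lov80}, which generalizes both linear matroid intersection and graph matching. The second is a \emph{nonsymmetric} matrix $L$. Such matrices were introduced into determinantal point processes precisely to model positive correlations \cite{GBDK19}.

Without the determinant, matchings in general graphs can be counted by another recent algorithm of OpenAI \cite{OAI26a}. Its proof and the proof for determinants use very different ideas, which we discuss in Section~\ref{sec:prior}. To our knowledge, it was not known how to combine an arbitrary weighted matching constraint with a determinant, or a partition constraint having many parts with a nonsymmetric one.

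\subsection{Our results}

A \emph{kernel} is a real matrix $L$ with $L+L^T\succeq0$. Its \emph{condition number} is $\|L\|/\lambda_{\min}(\frac12(L+L^T))$. For a matching $M$ we write $V(M)$ for the covered vertices and $w(M)=\prod_{e\in M}w_e$. All input numbers are rational and written in binary.

\begin{theorem}
\label{thm:main}
Let $G$ be any graph with positive edge weights, and let $L$ be a kernel on its vertices with condition number at most $K$. There is a randomized algorithm which, with probability at least $3/4$, estimates
$$\sum_{M\text{ matching of }G} w(M)\det L[V(M)]$$
within a factor $1\pm\epsilon$. It also samples from the corresponding distribution within total variation distance $\epsilon$. The running time is polynomial in the input size, $K$ and $1/\epsilon$.
\end{theorem}

This is new even for symmetric kernels. It applies, for example, to the objective $\det(I+\sum_{u\in V(M)}v_uv_u^T)$ of Bayesian experimental design, for any polynomially bounded vectors $v_u$. The weights may be exponentially large, so the theorem covers the hard case of counting perfect matchings in general graphs. It also provides the rounding step discussed above. With probability at least $1/2-\epsilon$, the sampled matching has at least half the expected determinant of a matching drawn with weights $w(M)$.

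For maximum matchings the condition number is not needed. Call a kernel \emph{$K$-sectorial} if $|\Im z^*Lz|\le K\,\Re z^*Lz$ for all $z\in\C^n$. We always take $K\ge1$. Every symmetric kernel is $1$-sectorial, however singular it is.

\begin{theorem}
\label{thm:main2}
The conclusion of Theorem~\ref{thm:main} holds for every $K$-sectorial kernel if the sum is restricted to matchings of maximum cardinality. It also holds for the sum of $\det L[X]$ over the bases of any partition matroid, or of any regular matroid given by a totally unimodular matrix.
\end{theorem}

For symmetric kernels, Theorem~\ref{thm:main2} can also be obtained by combining \cite{CL26} with \cite{OAI26a}, so its new content is the nonsymmetric case. Our proof does not use \cite{CL26}, and it gives an independent FPRAS for mixed discriminants. One further consequence has no parameter at all.

\begin{theorem}
\label{thm:main3}
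There is an FPRAS for $\sum_{X\subseteq[n]}(\det L[X])^2$ for every kernel $L$.
\end{theorem}

We do not know how to remove the dependence on $K$ from Theorem~\ref{thm:main}. Doing so would give an FPRAS for the determinant-weighted number of parity bases of an arbitrary linear matroid. That problem remains open.

\subsection{Our techniques}

Both $\det L[X]$ and the total weight of the matchings covering $X$ are sums of squared Pfaffians over hidden pairs of indices. We call such functions \emph{Pfaffian weights}. Our main step is a Poincar\'e inequality for the product of two of them (Theorem~\ref{thm:poincare}). Its constant depends only on $n$, and not on the matrices or the number of hidden pairs. This lets us treat all the matchings covering a given set as one term, supplied by an oracle. When $L$ is well conditioned, the inequality shows that a walk changing two elements at a time mixes rapidly.

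The proof has two parts. The first is the observation of Gupta, He and O'Donnell \cite{GHO25} that any vector in $(\C^2)^{\otimes m}$ is robustly determined by a few orthonormal families of product vectors orthogonal to it. The second is that a vanishing Pfaffian has a kernel vector, which yields a linear relation among neighboring sets.

For sectorial kernels, we replace $L$ by a smoothed kernel and tune the smoothing by coordinate descent. Tuning weights so that a relaxed constraint usually holds is the approach of \cite{JSV04,CL26}. Here its success follows from an approximate Rayleigh inequality.

\subsection{AI usage statement}

This paper, including its proofs, was produced by an AI system. It has not been checked by a human expert.

\section{Preliminaries}

A \emph{weight} on $[n]$ is a function $f:2^{[n]}\to\R_{\ge0}$. Its \emph{even part} agrees with $f$ on sets of even size and is zero elsewhere. We write $X\oplus u$ for $X\triangle\{u\}$, $X_u\in\{0,1\}$ for the indicator of $u\in X$, and $\rho^X=\prod_{u\in X}\rho_u$. The empty determinant is $1$. Inner products are conjugate-linear in the first argument.

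\paragraph{Pfaffian weights.}
Let $S$ be a real skew-symmetric matrix with index set $[n]\sqcup H$, where the set $H$ of \emph{hidden} indices is partitioned into pairs. Call a set \emph{paired} if it is a union of pairs, and define
$$f_S(X)=\sum_{I\subseteq H\text{ paired}}\det S[X\cup I].$$
Each term is a squared Pfaffian, so $f_S$ is nonnegative and vanishes on odd sets. A weight is \emph{Pfaffian} if it is a limit of positive multiples of weights $f_S$. The set $H$ may vary along the sequence.

For a graph $G$ on $[n]$, let $h_G(X)=\sum_{M:V(M)=X}w(M)$.

\begin{lemma}
\label{lem:pfaffian}
The following weights are Pfaffian.
\begin{itemize}
\item The weight $h_G$, for any graph with positive edge weights.
\item The even part of $X\mapsto\det L[X]$, for any kernel $L$.
\item For a Pfaffian weight $f$: the weight $\rho^Xf(X)$ for any $\rho\in\R_{>0}^n$, the weights $X_uf(X)$ and $(1-X_u)f(X)$, and the restriction of $f$ to the largest size occurring in its support.
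\end{itemize}
Moreover, all principal minors of a kernel are nonnegative.
\end{lemma}

\paragraph{Stable polynomials.}
Let $\HH_\alpha=\{x\in\C:\Re(e^{-i\alpha}x)>0\}$. A polynomial is \emph{$\HH_\alpha$-stable} if it is identically zero, or has no zero with all variables in $\HH_\alpha$. This property is preserved by products, identification of variables, partial derivatives, setting a variable to $0$, and limits of bounded degree (see \cite{Wag11}, after rotating the half-plane).

\begin{lemma}
\label{lem:hurwitz}
If $f$ is Pfaffian, then $\sum_Xf(X)x^X$ is $\HH_0$-stable.
\end{lemma}

For $f=h_G$ this is the Heilmann--Lieb theorem \cite{HL72}. Both lemmas are proved in Appendix~\ref{sec:facts}.

\paragraph{Value oracles.}
A \emph{value oracle} for $f$ takes $X$ and $\delta>0$, and returns $f(X)$ within a factor $1\pm\delta$ with probability at least $1-\delta$, in time polynomial in the input size and $1/\delta$. Principal minors can be computed exactly. For matchings we use the following result.

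\begin{theorem}[\cite{OAI26a}; see also \cite{LM26}]
\label{thm:matchings}
There is an FPRAS for the number of perfect matchings in an arbitrary graph.
\end{theorem}

A standard gadget extends this to weights in binary (Appendix~\ref{sec:facts}), so $h_G$ has a value oracle. By self-reducibility \cite{JVV86}, we can also sample a matching with a prescribed set $V(M)=X$. Hence it suffices throughout to sample the set $X$.

\section{High-level overview}

All our problems have the form $Z=\sum_Xf(X)g(X)$, where $f$ is the constraint and $g$ is the determinant. We write $\pi=fg/Z$.

\subsection{Prior techniques}
\label{sec:prior}

\paragraph{Switching alternating paths.}
Jerrum and Sinclair \cite{JS89} analyze random walks on matchings by superimposing two matchings and switching them along paths and cycles. Such switchings are also central to \cite{JSV04,OAI26a}. They preserve the product of the two weights. Once a determinant is present they no longer do, and they may even produce a set of weight zero.

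\paragraph{Log-concavity and curvature.}
Chen and Liu \cite{CL26} prove a Poincar\'e inequality for a product of two weights under a curvature condition which generalizes log-concavity. This does not allow strong attraction. For example, a single edge has generating polynomial $1+wx_1x_2$, which is not log-concave. The kernel $\left(\begin{smallmatrix}1&K\\-K&1\end{smallmatrix}\right)$ gives $1+x_1+x_2+(1+K^2)x_1x_2$, which is not log-concave for $K>1$. Related chains have recently been analyzed for fermionic models with Kramers symmetry \cite{RTPZ26}.

\paragraph{Sector stability and interpolation.}
Alimohammadi, Anari, Shiragur and Vuong \cite{AASV21} sample from weights whose generating polynomial has no zeros in a sector. This handles $h_G$ alone, or one nonsymmetric kernel under a cardinality constraint. The exponent of the running time grows as the sector narrows, and for partition constraints their method needs a constant number of parts. The same restriction appears in the exact algorithm of Celis et al.\ \cite{CDKSV17}. A spectral gap for a single squared Pfaffian, without hidden pairs, appears in \cite{DPSC26}.

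\subsection{Intuition behind the new approach}

Instead of the weights $f(X)g(X)$, consider the signed Pfaffians whose squares they sum. These form a vector $\psi\in(\C^2)^{\otimes m}$, with one factor $\C^2$ for each element and each hidden pair. A function $\varphi$ acts on $\psi$ as a diagonal matrix $D$, and its variance is proportional to the squared distance from $D\psi$ to the line $\C\psi$.

\paragraph{Testing by zeros.}
To bound this distance, we test $D\psi$ against vectors orthogonal to $\psi$. Standard basis vectors are useless for this, because $D\psi$ vanishes wherever $\psi$ does. Other product vectors do better. Suppose that $\psi=e_{0\cdots0}+e_{1\cdots1}$, as for the two perfect matchings of a long cycle. The vectors $(e_0\pm e_1)\otimes\cdots\otimes(e_0\pm e_1)$ with an odd number of minus signs are orthogonal to $\psi$, and they detect any difference between the two values of $\varphi$. Such tests exist for every $\psi$, provided that the basis of each factor may depend on the choices made in earlier factors \cite{GHO25}.

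\paragraph{Zeros are detected locally.}
For our vector $\psi$, the inner product with a product vector is essentially one Pfaffian. When it vanishes, there is a kernel vector. This expresses the outcome of the test through differences of $\varphi$ between neighboring sets. We may scale the kernel vector to have unit length, so no entry or condition number of any matrix enters the bound. The tests are only a device of the proof, and the algorithm never computes them.

\section{Algorithm and analysis for well-conditioned kernels}

Call a Pfaffian weight $g$ \emph{$\kappa$-smooth} if it is positive on even sets, and there is $\rho\in\R^n_{>0}$ such that $\hat g(X)=g(X)/\rho^X$ satisfies
$$\hat g(X\oplus u\oplus v)\le\kappa\,\hat g(X)\qquad\text{for all even }X\text{ and all }u,v\in[n].$$
We prove the following general statement.

\begin{theorem}
\label{thm:smooth}
Let $f,g$ be Pfaffian weights with value oracles, where $g$ is $\kappa$-smooth. Suppose that we are given a set $X_0$ with $\pi(X_0)>0$, and a number $R$ such that $\pi\ge1/R$ on its support. Then we can sample from $\pi$ within distance $\epsilon$, and estimate $Z$ within a factor $1\pm\epsilon$ with probability $1-\epsilon$, in time polynomial in the input size, $\kappa$, $\log R$ and $1/\epsilon$.
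\end{theorem}

\begin{algorithm}[H]
\caption{The two-flip walk}
\label{alg:walk}
\begin{algorithmic}[1]
\Require Oracles for $f,g$, and $X_0,\kappa,R,\epsilon$.
\Ensure A set distributed approximately as $\pi$.
\State $X\gets X_0$
\For{$t=1,\ldots,\lceil n^3\kappa\log(2R/\epsilon)\rceil$}
\State Choose $u\in[n]$ uniformly, and set $Y\gets X\oplus u$
\State Choose $v\in[n]$ with probability proportional to $f(Y\oplus v)g(Y\oplus v)$
\State $X\gets Y\oplus v$
\EndFor
\State \Return $X$
\end{algorithmic}
\end{algorithm}

We first check that this implies our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=h_G$ and let $g$ be the even part of $\det L[X]$. Both are Pfaffian by Lemma~\ref{lem:pfaffian}. Scaling $L$ multiplies $g$ by a factor $\rho^X$, so for the purpose of smoothness we may assume that $\frac12(L+L^T)\succeq I$ and $\|L\|\le K$. The same bounds hold for principal submatrices.

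For $u\notin X$ put $Q=L[X\cup\{u\}]$ and $y=Q^{-1}e_u$. Then $\det L[X]/\det Q=y_u=y^TQy\ge\|y\|^2$. Since $1=\|Qy\|\le K\|y\|$, we get $y_u\ge K^{-2}$. Since $y_u\ge y_u^2$, we get $y_u\le1$. Hence one flip changes the minor by a factor of at most $K^2$, and $g$ is $K^4$-smooth. Apply Theorem~\ref{thm:smooth} with $X_0=\emptyset$. We can take $\log R$ polynomial in the input size, because the input is rational.
\end{proof}

\subsection{Analysis of the sampling procedure}

The analysis rests on the following inequality, which needs no smoothness.

\begin{theorem}[Pfaffian Poincar\'e inequality]
\label{thm:poincare}
Let $f,g$ be Pfaffian weights on $[n]$ with $Z>0$. For every $\varphi:2^{[n]}\to\R$,
\begin{equation}
\label{eq:poincare}
Z\,\Var_\pi(\varphi)\le n\sum_{Y\subseteq[n]}\ \sum_{u,v\in[n]}g(Y\oplus u)\,f(Y\oplus v)\,\big(\varphi(Y\oplus v)-\varphi(Y)\big)^2.
\end{equation}
\end{theorem}

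Only odd sets $Y$ contribute to the right-hand side. The values of $\varphi$ on them do not affect the left-hand side, so we are free to choose them.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}, assuming Theorem~\ref{thm:poincare}]
Replacing $f,g$ by $\rho^Xf,\,g/\rho^X$ changes neither $\pi$ nor the walk, and both weights remain Pfaffian. So assume $\rho=1$.

The walk is reversible with respect to $\pi$. It has nonnegative eigenvalues, since the step from $Y$ to $X$ is the adjoint of the step from $X$ to $Y$. Given $\varphi$ on even sets, define $\varphi(Y)$ as the $\pi$-weighted average of the values $\varphi(Y\oplus v)$, or as $0$ if all these weights vanish. The Dirichlet form of the walk is then
$$\cE(\varphi)=\frac1n\sum_{Y\text{ odd}}\sum_v\pi(Y\oplus v)\big(\varphi(Y\oplus v)-\varphi(Y)\big)^2.$$
By smoothness, $\sum_ug(Y\oplus u)\le n\kappa\,g(Y\oplus v)$ for each $v$. So (\ref{eq:poincare}) gives
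$$\Var_\pi(\varphi)\le n^3\kappa\,\cE(\varphi).$$
After $t$ steps, the distance to $\pi$ is therefore at most $\sqrt R\,e^{-t/(n^3\kappa)}$. For the chosen $t$ this is at most $\epsilon/2$. Using the oracles with parameter $\delta$ changes the law of one step by $O(n\delta)$ in total variation. An inverse polynomial $\delta$ makes the total change at most $\epsilon/2$.

To estimate $Z$ we use the standard reduction \cite{JVV86}. For $u=1,\ldots,n$, sample from $\pi$ conditioned on the values fixed so far, fix $X_u$ to its more frequent value, and estimate the conditional probability of that value. It is at least $1/3$ with high probability. Conditioning replaces $f$ by another Pfaffian weight (Lemma~\ref{lem:pfaffian}) and leaves $g$ unchanged. A sample having the chosen value serves as the next starting point, and the bound $R$ remains valid. At the end we have a set $X$ and an estimate of $\pi(X)$, and $Z=f(X)g(X)/\pi(X)$.
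\end{proof}

\subsection{The ``testing by zeros'' inequality}

This subsection concerns arbitrary vectors in $(\C^2)^{\otimes m}$. Its two lemmas are a version of the certification argument of \cite{GHO25}, and we include proofs in the form that we need. The basis construction goes back to \cite{WSHV00}. A \emph{product vector} is a tensor product of $m$ nonzero vectors in $\C^2$.

\begin{lemma}
\label{lem:basis}
If $\chi,\chi'\in(\C^2)^{\otimes m}$ have equal norms, then there is an orthonormal basis of product vectors $\beta$ such that $|\langle\beta,\chi\rangle|=|\langle\beta,\chi'\rangle|$ for all $\beta$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $t\in\C^2$, let $\chi^t$ be the vector obtained by taking the inner product with $t$ in the first factor. The function $\|\chi^t\|^2-\|\chi'^t\|^2$ is a Hermitian form in $t$ of trace zero. If $t_+,t_-$ are orthonormal eigenvectors, the form vanishes on both vectors of the orthonormal basis $(t_+\pm t_-)/\sqrt2$. For each of these two vectors $t$, apply induction to $\chi^t,\chi'^t$, and tensor the resulting basis with $t$.
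\end{proof}

\begin{lemma}[Testing by zeros]
\label{lem:zeros}
Let $0\ne\psi\in(\C^2)^{\otimes m}$, and let $\mu(x)=|\psi_x|^2/\|\psi\|^2$ for $x\in\{0,1\}^m$. Let $\varphi$ be a real function of the first $n$ bits, and let $(D\psi)_x=\varphi(x)\psi_x$. There are orthonormal families $\cO_1,\ldots,\cO_n$ of product vectors, all orthogonal to $\psi$, such that
$$\|\psi\|^2\,\Var_\mu(\varphi)\le\sum_{k=1}^n\sum_{\omega\in\cO_k}|\langle\omega,D\psi\rangle|^2.$$
\end{lemma}

\begin{proof}
For a prefix $x$, let $\psi^x$ be the slice of $\psi$ whose first bits equal $x$. If $\psi^x\ne0$, let $\varphi_x=\E_\mu[\varphi\mid x]$, so that $\langle\psi^x,(D\psi)^x\rangle=\varphi_x\|\psi^x\|^2$. Revealing the bits one at a time gives
\begin{equation}
\label{eq:martingale}
\|\psi\|^2\,\Var_\mu(\varphi)=\sum_{k=1}^n\ \sum_{x\in\{0,1\}^{k-1}}\frac{s_0^2s_1^2}{s_0^2+s_1^2}\,(\varphi_{x0}-\varphi_{x1})^2.
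\end{equation}
Here $s_b=\|\psi^{xb}\|$, and terms with $s_0s_1=0$ are omitted.

Fix a term, and apply Lemma~\ref{lem:basis} to $\psi^{x0}/s_0$ and $\psi^{x1}/s_1$. In the resulting basis we can write
$$\psi^{xb}=s_b\sum_\beta r_\beta\,\zeta_{b,\beta}\,\beta\qquad(b=0,1),$$
where $r_\beta\ge0$, $\sum_\beta r_\beta^2=1$ and $|\zeta_{b,\beta}|=1$. Define the unit product vectors
$$\omega_{x,\beta}=e_x\otimes\frac{s_1\zeta_{0,\beta}\,e_0-s_0\zeta_{1,\beta}\,e_1}{\sqrt{s_0^2+s_1^2}}\otimes\beta.$$
The inner product of $\omega_{x,\beta}$ with $\psi$ is a multiple of $s_1s_0r_\beta-s_0s_1r_\beta=0$. Furthermore,
$$\sum_\beta r_\beta\,\omega_{x,\beta}=e_x\otimes\frac{(s_1/s_0)\,e_0\otimes\psi^{x0}-(s_0/s_1)\,e_1\otimes\psi^{x1}}{\sqrt{s_0^2+s_1^2}},$$
and therefore
$$\sum_\beta r_\beta\,\langle\omega_{x,\beta},D\psi\rangle=\frac{s_0s_1}{\sqrt{s_0^2+s_1^2}}\,(\varphi_{x0}-\varphi_{x1}).$$
By Cauchy--Schwarz, the term of (\ref{eq:martingale}) is at most $\sum_\beta|\langle\omega_{x,\beta},D\psi\rangle|^2$. Let $\cO_k$ consist of all $\omega_{x,\beta}$ with $x\in\{0,1\}^{k-1}$. Two different members differ in $x$ or in $\beta$, so they are orthogonal.
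\end{proof}

\subsection{Local detection of zeros}

We now construct the vector $\psi$. Both sides of (\ref{eq:poincare}) are continuous and homogeneous of degree one in each of $f$ and $g$. Hence we may assume that $f=f_{S'}$ and $g=f_{S''}$.

Rename the visible indices of $S''$ as $\bar1,\ldots,\bar n$, and let $S=S'\oplus S''$, with index set $N$. Partition $N$ into $m$ pairs: first $\{u,\bar u\}$ for $u\in[n]$, and then the hidden pairs of $S'$ and $S''$. Order $N$ so that these pairs are consecutive.

\paragraph{The exterior algebra.}
Let $\Lambda$ be the complex exterior algebra with generators $\xi_i$, $i\in N$. Declare the ordered monomials $\xi_A$, $A\subseteq N$, to be orthonormal. Let
$$\Psi=\exp\Big(\sum_{i<j}S_{ij}\xi_i\xi_j\Big)=\sum_{A\subseteq N}\Psi_A\,\xi_A,\qquad\Psi_A=\Pf S[A].$$
Since $S$ is block diagonal and $\Psi_A^2=\det S[A]$, for all $X,X'\subseteq[n]$ we have
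\begin{equation}
\label{eq:hidden}
\sum_I\Psi_{X\cup\bar X'\cup I}^2=f(X)\,g(X'),
\end{equation}
where $\bar X'=\{\bar u:u\in X'\}$ and $I$ ranges over the paired sets of hidden indices.

Let $\Pi$ be the orthogonal projection onto the span of the paired monomials. We identify this span with $(\C^2)^{\otimes m}$. A product vector is then a product, over the pairs $\{i,j\}$, of factors $p+q\,\xi_i\xi_j$. These factors are even, so they commute. Put $\psi=\Pi\Psi$ and $D\xi_A=\varphi(A\cap[n])\,\xi_A$. By (\ref{eq:hidden}), $\|\psi\|^2=Z$, and the first $n$ bits of the distribution $\mu$ in Lemma~\ref{lem:zeros} have law $\pi$.

\paragraph{Annihilators.}
We also write $\xi_i$ for left multiplication by $\xi_i$, and $\partial_i$ for its adjoint. Let $\Gamma$ be the $2|N|$-dimensional span of these operators. They satisfy $\xi_i\partial_i+\partial_i\xi_i=1$, and all other pairs anticommute. Thus $\{\gamma,\gamma'\}=\gamma\gamma'+\gamma'\gamma$ is a scalar for all $\gamma,\gamma'\in\Gamma$.

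The next lemma is a classical fact about pure spinors \cite{Che54}.

\begin{lemma}
\label{lem:kernel}
If $\omega$ is a product vector with $\langle\omega,\Psi\rangle=0$, then there is a nonzero $\gamma\in\Gamma$ with $\gamma\Psi=0$ and $\gamma^*\omega=0$.
\end{lemma}

\begin{proof}
The operators $\partial_i-\sum_jS_{ij}\xi_j$ annihilate $\Psi$, and they span a subspace $\Gamma_\Psi$ of dimension $|N|$. If $\omega$ has the factor $p+q\,\xi_i\xi_j$, then $p\,\partial_i-q\,\xi_j$ and $p\,\partial_j+q\,\xi_i$ annihilate $\omega$. The adjoints of these operators, over all pairs, span a subspace $\Gamma_\omega$ of dimension $|N|$. We need to show that $\Gamma_\Psi\cap\Gamma_\omega\ne\{0\}$.

Otherwise $\Gamma=\Gamma_\Psi\oplus\Gamma_\omega$. We claim that then $\langle\omega,\gamma_1\cdots\gamma_k\Psi\rangle=0$ for all $\gamma_1,\ldots,\gamma_k\in\Gamma$. The case $k=0$ is our hypothesis. For $k\ge1$, decompose $\gamma_1$. Its component in $\Gamma_\omega$ contributes zero. Its component in $\Gamma_\Psi$ can be anticommuted to the right, where it kills $\Psi$. This leaves only shorter products, which contribute zero by induction.

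The element $\Psi$ has constant term $1$, so it is invertible in $\Lambda$, and the vectors $\xi_A\Psi$ span $\Lambda$. The claim therefore gives $\omega=0$, a contradiction.
\end{proof}

Let $\cC=\{\xi_u,\partial_u:u\in[n]\}$, and write $[c,D]=cD-Dc$.

\begin{lemma}[Local detection]
\label{lem:local}
For every product vector $\omega$ orthogonal to $\psi$,
$$|\langle\omega,D\psi\rangle|^2\le\sum_{c,c'\in\cC}\big|\langle\omega,\ c\,[c',D]\,\Psi\rangle\big|^2.$$
\end{lemma}

\begin{proof}
Since $\Pi\omega=\omega$ and $\Pi$ commutes with $D$, we have $\langle\omega,\Psi\rangle=0$ and $\langle\omega,D\psi\rangle=\langle\omega,D\Psi\rangle$. Take $\gamma$ from Lemma~\ref{lem:kernel}. Write $\gamma=\gamma_0+\gamma_1$, where $\gamma_0=\sum_{c\in\cC}\theta_c\,c$ and $\gamma_1$ involves only indices outside $[n]$. The operator $\gamma_1$ commutes with $D$, and $\gamma\Psi=0$, so
$$\gamma D\Psi=[\gamma_0,D]\Psi.$$
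Using $\gamma^*\omega=0$, we obtain for every $\gamma'\in\Gamma$
\begin{equation}
\label{eq:certificate}
\{\gamma,\gamma'\}\,\langle\omega,D\Psi\rangle=\langle\omega,\gamma'\gamma D\Psi\rangle=\langle\omega,\gamma'[\gamma_0,D]\Psi\rangle.
\end{equation}
If $\gamma_0=0$, take $\gamma'=\gamma^*$. Then $\{\gamma,\gamma^*\}>0$, so $\langle\omega,D\Psi\rangle=0$ and we are done.

Otherwise, scale $\gamma$ so that $\sum_c|\theta_c|^2=1$, and take $\gamma'=\gamma_0^*$. Then $\{\gamma,\gamma'\}=1$, and (\ref{eq:certificate}) becomes
$$\langle\omega,D\Psi\rangle=\sum_{c,c'\in\cC}\overline{\theta_c}\,\theta_{c'}\,\langle\omega,\ c^*[c',D]\Psi\rangle.$$
The coefficients $\overline{\theta_c}\theta_{c'}$ form a unit vector, and $\cC$ is closed under adjoints. The lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Aggregation of the tests}

The kernel vector depends on the test $\omega$, but the vectors $c[c',D]\Psi$ do not. This allows us to sum over all the tests.

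\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Combine Lemmas~\ref{lem:zeros} and~\ref{lem:local}. Each family $\cO_k$ is orthonormal and lies in the range of $\Pi$, so Bessel's inequality gives
$$Z\,\Var_\pi(\varphi)\le n\sum_{c,c'\in\cC}\big\|\Pi\,c\,[c',D]\,\Psi\big\|^2.$$
Fix $u,v\in[n]$ and a paired set $A$, and let $X=A\cap[n]$. Among the four choices $c\in\{\xi_u,\partial_u\}$, $c'\in\{\xi_v,\partial_v\}$, exactly one maps $\xi_{A\oplus u\oplus v}$ to $\pm\xi_A$ under $cc'$. For that choice, the coefficient of $\xi_A$ in $c[c',D]\Psi$ is
$$\pm\big(\varphi(X\oplus u\oplus v)-\varphi(X\oplus u)\big)\,\Psi_{A\oplus u\oplus v},$$
and for the other three it is zero. We sum the squares over the hidden part of $A$ using (\ref{eq:hidden}), and get
$$\sum_{c,c'\in\cC}\big\|\Pi\,c\,[c',D]\,\Psi\big\|^2=\sum_{X\subseteq[n]}\sum_{u,v}f(X\oplus u\oplus v)\,g(X)\,\big(\varphi(X\oplus u\oplus v)-\varphi(X\oplus u)\big)^2.$$
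Substituting $Y=X\oplus u$ gives (\ref{eq:poincare}).
\end{proof}

This completes the proof of Theorem~\ref{thm:smooth}, and hence of Theorem~\ref{thm:main}.

\section{Algorithm and analysis for sectorial kernels}

Now $L$ may be singular, so its minors are not smooth. In exchange, we assume that the constraint is \emph{homogeneous}, meaning that all sets in its support have the same size.

\begin{theorem}
\label{thm:sectorial}
Let $f$ be a homogeneous Pfaffian weight with a value oracle, whose nonzero values lie in $[1/R,R]$, and suppose that a set in its support is given. Let $L$ be a $K$-sectorial kernel. Then we can estimate $Z=\sum_Xf(X)\det L[X]$ within a factor $1\pm\epsilon$ with probability at least $3/4$. If $Z>0$, we can also sample from the corresponding distribution within distance $\epsilon$. The running time is polynomial in the input size, $K$, $\log R$ and $1/\epsilon$.
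\end{theorem}

We allow the set seen by the kernel to differ from the set seen by the constraint. For $a,b\in\R^n_{\ge0}$ define
$$g_{a,b}(X)=\sum_{Y\subseteq[n]}\det L[Y]\prod_{u\in[n]}E_u(X_u,Y_u),\qquad E_u=\begin{pmatrix}1&b_u\\a_u&1+a_ub_u\end{pmatrix},$$
where the rows and columns of $E_u$ are indexed by $0,1$.

\begin{lemma}
\label{lem:smoothing}
Let $L$ be a kernel, $A=\diag(a)$ and $B=\diag(b)$. Then
$$g_{a,b}(X)=\det(I+BL)\,\det\widetilde L[X],\qquad\widetilde L=A+L(I+BL)^{-1}.$$
The matrix $\widetilde L$ is a kernel, and it is $K$-sectorial if $L$ is. If $a_ub_u=\lambda\in(0,1]$ for all $u$, then the even part of $g_{a,b}$ is a $(4/\lambda^2)$-smooth Pfaffian weight.
\end{lemma}

\begin{proof}
We use the identity $\sum_Yy^Y\det L[Y]=\det(I+\diag(y)L)$. In particular, $\det(I+BL)\ge1$. Writing $T=\diag(x)$, we have
\begin{align*}
\sum_Xx^Xg_{a,b}(X)&=\prod_u(1+a_ux_u)\cdot\det\Big(I+\diag\Big(b_u+\frac{x_u}{1+a_ux_u}\Big)L\Big)\\
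&=\det\big((I+TA)(I+BL)+TL\big)=\det(I+T\widetilde L)\det(I+BL).
\end{align*}
This proves the formula. For $z=(I+BL)s$,
$$z^*\widetilde Lz=s^*Ls+(Ls)^*B(Ls)+z^*Az.$$
The last two terms are real and nonnegative, which proves the claims about $\widetilde L$.

For $u\notin X$, splitting the sum according to $Y_u$ gives $g_{a,b}(X)=p+b_uq$ and $g_{a,b}(X\cup\{u\})=a_up+(1+\lambda)q$ with $p,q\ge0$. Starting from $g_{a,b}(\emptyset)>0$, we see that all values are positive and that each such ratio lies in $[a_u,\,2a_u/\lambda]$. This gives smoothness with $\rho=a$.
\end{proof}

Assume $\epsilon\le1$, and set
$$\delta=\frac{\epsilon}{12n},\qquad\lambda=\frac{\delta^2}{16K^2},\qquad b_u=\frac{\lambda}{a_u},\qquad Z(a)=\sum_Xf(X)\,g_{a,b}(X).$$
Since $g_{a,b}(X)\ge\det L[X]$, we have $Z(a)\ge Z$. Also $Z(a)>0$. By Lemma~\ref{lem:smoothing} and Theorem~\ref{thm:smooth}, we can estimate $Z(a)$ in polynomial time for any $a$ of polynomial bit length. The algorithm searches for an $a$ that makes $Z(a)$ small.

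\begin{algorithm}[H]
\caption{Coordinate descent for a sectorial kernel}
\label{alg:descent}
\begin{algorithmic}[1]
\Require The data of Theorem~\ref{thm:sectorial}, and an iteration bound $t_{\max}$.
\Ensure An estimate of $Z$.
\State $a\gets(1,\ldots,1)$
\For{$t=1,\ldots,t_{\max}$}
\State Compute estimates $\widehat Z$ within $1\pm\delta/100$, at $a$ and at each of the $2n$ vectors $a'$ obtained by doubling or halving one coordinate of $a$
\If{$\widehat Z(a')\le(1-\delta/8)\widehat Z(a)$ for some $a'$}
\State $a\gets a'$
\Else
\State \Return $\widehat Z(a)$
\EndIf
\EndFor
\State \Return $0$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the descent}

Fix $a$ and a coordinate $u$. For $s,t\in\{0,1\}$ let
$$F_{st}=\sum_{X:\,X_u=s}\ \sum_{Y:\,Y_u=t}f(X)\det L[Y]\prod_{v\ne u}E_v(X_v,Y_v).$$
These numbers do not depend on $a_u$, and
\begin{equation}
\label{eq:split}
Z(a)=F_{00}+(1+\lambda)F_{11}+a_uF_{10}+b_uF_{01}.
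\end{equation}
The last two terms are the two ways in which $X$ and $Y$ can disagree at $u$. The following lemma, proved in the next subsection, says that they cannot both be large.

\begin{lemma}[Approximate Rayleigh inequality]
\label{lem:rayleigh}
$F_{10}F_{01}\le16K^2\,F_{00}F_{11}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sectorial}]
We make the failure probability of each estimate small enough that all of them are correct with probability at least $1-\epsilon/4$, and assume that they are. Then every accepted move multiplies $Z(a)$ by at most $1-\delta/16$. If no move is accepted, then no move multiplies $Z(a)$ by $1-\delta/4$ or less.

Suppose that the algorithm stops because no move is accepted. Fix $u$, and put $P=a_uF_{10}$ and $Q=b_uF_{01}$. By Lemma~\ref{lem:rayleigh} and (\ref{eq:split}),
$$PQ\le16K^2\lambda\,F_{00}F_{11}\le\frac{\delta^2}{4}Z(a)^2.$$
If $P\ge\delta Z(a)$, then $Q\le\delta Z(a)/4$. Halving $a_u$ would change $Z(a)$ by $-P/2+Q\le-\delta Z(a)/4$, a contradiction. Doubling $a_u$ excludes $Q\ge\delta Z(a)$ in the same way. So $P,Q<\delta Z(a)$, and clearly also $\lambda F_{11}\le\delta Z(a)$.

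Now expand $Z(a)$ over $X$ and $Y$, splitting each factor $E_u(1,1)$ as $1+\lambda$. The terms containing no factor $a_u$, $b_u$ or $\lambda$ sum to $Z$. The terms containing such a factor at $u$ sum to $P+Q+\lambda F_{11}$. By the union bound,
\begin{equation}
\label{eq:close}
(1-\epsilon/4)\,Z(a)=(1-3n\delta)\,Z(a)\le Z\le Z(a).
\end{equation}
Hence the returned value is within a factor $1\pm\epsilon$ of $Z$. For sampling, run Algorithm~\ref{alg:walk} for $fg_{a,b}$. Since $g_{a,b}(X)\ge\det L[X]$ for every $X$, (\ref{eq:close}) shows that its stationary distribution is within distance $\epsilon/4$ of the target.

It remains to choose $t_{\max}$. Let $\ell$ be the input size. The initial value of $Z(a)$ is at most $R\,2^{\poly(\ell)}$. If $Z>0$, then $Z(a)\ge Z\ge2^{-\poly(\ell)}/R$ throughout. So the algorithm stops within $O((\poly(\ell)+\log R)/\delta)$ iterations, and we take $t_{\max}$ larger than this. If $Z=0$, then (\ref{eq:close}) is impossible, and the algorithm correctly returns $0$. Each $a_u$ is a power of $2$ with exponent at most $t_{\max}$ in absolute value. Therefore all numbers have polynomial bit length, and the logarithm of the bound on the smallest probability in Theorem~\ref{thm:smooth} is polynomial.
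\end{proof}

\subsection{The approximate Rayleigh inequality}

This is the only place where we use homogeneity and the sector condition. Together they give stability in a half-plane that is slightly rotated.

\begin{proof}[Proof of Lemma~\ref{lem:rayleigh}]
Let $\alpha=\arctan(1/K)$. Since $K\ge1$, we have $1/(2K)\le\alpha\le\pi/4$. The polynomial $p(x)=\sum_Xf(X)x^X$ is $\HH_0$-stable by Lemma~\ref{lem:hurwitz}. It is homogeneous, so it is also $\HH_\alpha$-stable.

Let $L'$ be the kernel of Lemma~\ref{lem:smoothing} for the parameters $a,b$ with both $a_u$ and $b_u$ replaced by $0$. Up to a common positive factor, $F_{st}$ is the sum of $f(X)\det L'[X']$ over the sets $X,X'$ that agree outside $u$ and have $X_u=s$, $X'_u=t$. Since $L'$ is $K$-sectorial,
$$\Re(e^{-i\alpha}z^*L'z)=\cos\alpha\ \Re z^*L'z+\sin\alpha\ \Im z^*L'z\ge0.$$
Hence $\diag(y)+L'$ is nonsingular for $y\in\HH_\alpha^n$, and the polynomial
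$$q(y)=\det(\diag(y)+L')=\sum_{X'}\det L'[X']\,y^{[n]\setminus X'}$$
is $\HH_\alpha$-stable.

In the product $p(x)q(y)$, for each $v\ne u$, identify $y_v$ with $x_v$, differentiate in $x_v$, and set $x_v=0$. This keeps exactly the terms with $X_v=X'_v$. We conclude that
$$F_{01}+F_{11}x_u+F_{00}y_u+F_{10}x_uy_u$$
is $\HH_\alpha$-stable.

We may assume $F_{10}F_{01}>0$. For $\tau>0$, the point $x_u=i\tau$ lies in $\HH_\alpha$, and the polynomial vanishes at
$$y_u=-\frac{F_{01}+i\tau F_{11}}{F_{00}+i\tau F_{10}},\qquad\arg y_u=\frac\pi2+\arctan\frac{\tau F_{11}}{F_{01}}+\arctan\frac{F_{00}}{\tau F_{10}}.$$
This point must lie outside $\HH_\alpha$, so the two arctangents sum to at least $\alpha$. Therefore
$$\frac{\tau F_{11}}{F_{01}}+\frac{F_{00}}{\tau F_{10}}\ge\frac1{2K}\qquad\text{for all }\tau>0.$$
The infimum of the left-hand side is $2\sqrt{F_{00}F_{11}/(F_{10}F_{01})}$, which proves the lemma.
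\end{proof}

\section{Reductions to Pfaffian weights}

\subsection{Maximum matchings and matroid constraints}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For maximum matchings, let $f$ be the restriction of $h_G$ to the largest size in its support. It is homogeneous and Pfaffian by Lemma~\ref{lem:pfaffian}. A maximum matching gives a set in its support, and Theorem~\ref{thm:matchings} gives a value oracle. So Theorem~\ref{thm:sectorial} applies.

For a partition matroid with parts $J_i$ and capacities $k_i\le|J_i|$, add $k_i$ new vertices adjacent to every element of $J_i$, and extend $L$ by an identity block. The extended kernel is still $K$-sectorial. Every basis corresponds to exactly $\prod_ik_i!$ maximum matchings. Here $f$ can be evaluated exactly, so Theorem~\ref{thm:matchings} is not needed. With $k_i=1$, edge weights given by a fractional solution, and $L$ a Gram matrix, this computes the expected squared volume considered in \cite{NS16,SV26}.

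For a regular matroid, let $W$ be a totally unimodular representation of full row rank $r$. If $r$ is odd, add a coloop and extend $L$ by a diagonal entry $1$, so that $r$ becomes even. The indicator of the bases is the restriction of $\det(W^TW)[X]$ to sets of size $r$. This is homogeneous and Pfaffian by Lemma~\ref{lem:pfaffian}.
\end{proof}

\subsection{Squared minors}

When the two weights coincide, no descent is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $Z=\sum_X(\det L[X])^2$. Let $p$ be the vector of principal minors of the kernel $L\oplus(1)$ on $[n+1]$, and let $f$ be its even part. Each subset of $[n]$ extends to one even and one odd subset of $[n+1]$, both having the same minor. Hence $\langle f,p\rangle=\|f\|^2=Z$ and $\|p\|^2=2Z$.

Apply Lemma~\ref{lem:smoothing} to $L\oplus(1)$ with all $a_u=b_u=\eta=\epsilon/(20(n+1))$. All the matrices $E_u$ equal one matrix $E$ with $\|E-I\|\le2\eta$, and $g_{a,b}=E^{\otimes(n+1)}p$. Therefore
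$$0\le\langle f,g_{a,b}\rangle-Z\le\big((1+2\eta)^{n+1}-1\big)\,\|f\|\,\|p\|\le\frac\epsilon4\,Z.$$
The even part of $g_{a,b}$ is $(4/\eta^4)$-smooth, so Theorem~\ref{thm:smooth} estimates $\langle f,g_{a,b}\rangle$, starting from $X_0=\emptyset$.
\end{proof}

\appendix

\section{Properties of Pfaffian weights}
\label{sec:facts}

\begin{proof}[Proof of Lemma~\ref{lem:pfaffian}]
For $h_G$, create a hidden pair $\{(e,u),(e,v)\}$ for each edge $e=uv$. Set $S_{u,(e,u)}=-S_{(e,u),u}=w_e^{1/4}$ for each incidence, and let all other entries be zero. Then $S$ is block diagonal, with one star for each vertex. A principal submatrix of a star is nonsingular only if it is empty or consists of the center and one leaf. In the latter case its determinant is $w_e^{1/2}$. So $\det S[X\cup I]$ equals $w(M)$ if the edges in $I$ form a matching $M$ with $V(M)=X$, and it is zero otherwise. Hence $f_S=h_G$.

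For a kernel, write $L=C+V^TV$ with $C$ skew-symmetric and $V\in\R^{d\times n}$. Consider the skew-symmetric matrix
$$S_0=\begin{pmatrix}C&-V^T\\V&0\end{pmatrix}$$
on $[n]\sqcup[d]$. Taking a Schur complement, and then expanding along the identity block, gives
$$\det L[X]=\det\begin{pmatrix}C[X]&-V_X^T\\V_X&I\end{pmatrix}=\sum_{T\subseteq[d]}\det S_0[X\cup T]\ge0.$$
Only sets $T$ with the same parity as $X$ contribute. Let $S_1$ be the skew-symmetric matrix on a second copy of $[d]$ with all entries above the diagonal equal to $1$. Its principal minors are $1$ for even sets and $0$ for odd sets. Take $S=S_0\oplus S_1$, and pair the two copies of each $t\in[d]$. Then $f_S$ is the even part of $\det L[X]$.

Finally, multiplying row and column $u$ of $S$ by $\sqrt{\rho_u}$ multiplies $f_S(X)$ by $\rho_u^{X_u}$, and this operation passes to limits. The remaining three weights are limits of positive multiples of $\rho^Xf(X)$. They are obtained as $\rho_u\to\infty$, as $\rho_u\to0$, and as all coordinates of $\rho$ tend to infinity together.
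\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hurwitz}]
It suffices to treat $f=f_S$. The polynomial $p=\sum_Ax^A\det S[A]=\det(I+\diag(x)S)$, in all the indices of $S$, is $\HH_0$-stable. This is because $\diag(1/x)+S$ has a positive definite Hermitian part when all $x_i\in\HH_0$.

For a hidden pair $\{i,j\}$, write $p=p_{00}+x_ip_{10}+x_jp_{01}+x_ix_jp_{11}$. Substitute $x_i=t$ and $x_j=1/t$, and multiply by $t$. Since inversion preserves $\HH_0$, the polynomial $p_{01}+t(p_{00}+p_{11})+t^2p_{10}$ is $\HH_0$-stable. Differentiating in $t$ and setting $t=0$ shows that $p_{00}+p_{11}$ is $\HH_0$-stable. Repeating this for every hidden pair leaves $\sum_Xf_S(X)x^X$.
\end{proof}

\paragraph{Weights in binary.}
All perfect matchings of $G[X]$ have the same size, so after clearing denominators we may assume that the weights are positive integers. For an edge $uv$ of weight $w$, take a directed acyclic graph with $O(1+\log w)$ nodes and exactly $w$ paths from a node $s$ to a node $t$. Replace each node $q$ by an edge $q^-q^+$, and each arc $(q,r)$ by an edge $q^+r^-$. Replace $uv$ by this gadget and the two edges $us^-$ and $t^+v$. The gadget can be covered in one way using neither of these two edges, in $w$ ways using both, and in no way using exactly one. So $h_G(X)$ is a known multiple of the number of perfect matchings in a graph of polynomial size, and Theorem~\ref{thm:matchings} applies.

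\end{document}
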